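\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\tsp}{\operatorname{TSP}}
\newcommand{\dfj}{\operatorname{DFJ}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\title{Random Euclidean TSP instances do not require exponentially many subtour elimination constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Random Euclidean TSP instances need subexponentially many SECs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Vercesi and Buchanan found instances in the plane on which the Dantzig-Fulkerson-Johnson integer program needs $2^{\Omega(n)}$ subtour elimination constraints (SECs) to reach the cost of an optimal tour, and they asked whether random instances do too. We prove that they do not. For $n$ uniform points in the unit square, the expected number of required SECs is $\exp(\tilde O(\sqrt n))$. The same bound holds for all bounded densities without large holes. For this class the exponent $1/2$ is optimal: some members require $\exp(\Omega(\sqrt{n/\log n}))$ SECs with high probability. For arbitrary bounded densities, the expected number is at most $\exp(n^{1-\varepsilon})$, where $\varepsilon>0$ is an absolute constant.
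\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a complete graph on $n$ vertices with edge costs $c_e$, and let $\tsp(G)$ be the cost of an optimal tour. The model of Dantzig, Fulkerson, and Johnson (DFJ)~\cite{dfj} has a subtour elimination constraint (SEC) for each vertex set $S$ with $2\le |S|\le n-2$. Keeping only the SECs of a family $\cS$ gives the integer program
\begin{align*}
\dfj(G,\cS)=\min\ & \sum_{e\in E}c_ex_e\\
\text{s.t.}\ & x(\delta(v))=2 && \forall v\in V\\
& x(\delta(S))\ge 2 && \forall S\in\cS\\
& x_e\in\{0,1\} && \forall e\in E,
\end{align*}
where $x(\delta(S))$ is the sum of $x_e$ over the edges leaving $S$. Computational studies report that a short list of SECs is usually enough~\cite{miliotis,pferschy}. Vercesi and Buchanan~\cite{vb1} introduced the following measure of how short it can be.

\begin{definition}
A family $\cS$ is sufficient if $\dfj(G,\cS)=\tsp(G)$. The minimum size of a sufficient family is denoted $R(G)$.
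\end{definition}

They found that $R(G)$ is often in the single digits on small TSPLIB instances. In a second paper~\cite{vb2}, they built Euclidean instances with $R(G)\ge 2^{n/5}$, along with metric and asymmetric instances of faster growth. That paper ends by asking for the expected value of $R(G)$ on random instances, such as points in a unit square, and whether it is polynomial or exponential. We know of no earlier subexponential bound. We study the question in the smoothed model of Englert, R\"oglin, and V\"ocking~\cite{erv}.

\begin{definition}
A random Euclidean instance is $\psi$-bounded if its $n$ vertices are independent points of $[0,1]^2$, each with its own density bounded by $\psi$. It is also well spread if every axis-parallel subsquare of side $s\ge (\ln n)^2/\sqrt n$ contains at least $ns^2/\psi$ points in expectation.
\end{definition}

Uniform points in the unit square are $1$-bounded and well spread.

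{\bf Our contributions.} We show that the growth is not exponential. For well-spread instances with constant $\psi$, including uniform points, Theorem~\ref{thm:main} gives
\[
\E[R(G)]\le \exp\big(\sqrt n\,(\ln n)^{O(1)}\big).
\]
Theorem~\ref{thm:general} gives $\E[R(G)]\le\exp(n^{1-\varepsilon})$ for every $\psi$-bounded instance with $\psi\le n^{\varepsilon}$. So a polynomially small random perturbation destroys every exponential example in the plane. Theorem~\ref{thm:lower} gives well-spread instances that require $\exp(\Omega(\sqrt{n/\ln n}))$ SECs. The worst growth among well-spread instances is therefore $\exp(n^{1/2+o(1)})$, which is neither polynomial nor exponential. The density in Theorem~\ref{thm:lower} is not uniform and depends on $n$. We do not decide whether the growth is superpolynomial for the uniform distribution itself.

Section~\ref{sec:tours} shows that the SECs one needs can be read off from a few near-optimal tours, unless the instance has many simultaneous near-ties. Section~\ref{sec:count} bounds the expected number of such ties. Section~\ref{sec:upper} deduces the upper bounds, and Section~\ref{sec:lower} gives the lower bound.

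Several earlier results are close to ours. On uniform instances, branch-and-bound needs $\exp(\Omega(n/\ln^6 n))$ leaves with the Held-Karp bound~\cite{fp}, and also when combs of bounded size are added~\cite{ps}. Our results show that the number of required SECs is far smaller than these trees. Chatterjee and Ray~\cite{cr} prove a qualitative clustering theorem for the optimal tours of slightly perturbed random instances. We need a quantitative statement at a much finer scale. Our treatment of ties extends the isolation and winner-gap arguments of~\cite{mvv,bv}. Counting near-optimal solutions has been used before to analyze exact algorithms on random linear objectives~\cite{fs,ddm}. Here the objective is nonlinear in the random data, and nearly collinear points need special care.

\section{From Subtours to Near-Optimal Tours}\label{sec:tours}

Until Section~\ref{sec:lower}, we scale the square to have side $\sqrt n$, so that each point has density at most $\psi/n$. We identify vertices with points and write $|uv|$ for distance. Throughout, $L=\ln n$, the number $n$ is sufficiently large, and $C$ denotes an absolute constant that may change from line to line.

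Call a 2-factor \emph{offending} if it has at least two cycles and costs at most $\tsp(G)$. It violates the SEC of any union of some, but not all, of its cycles. A family that contains such a union for every offending 2-factor is sufficient.

Write
\[
\iota(a,p,a')=|ap|+|pa'|-|aa'|
\]
for the cost of inserting $p$ between $a$ and $a'$. A tour is \emph{$\tau$-stable} if no 2-opt move and no relocation of a single vertex lowers its cost by more than $\tau$. If a vertex $p$ has neighbors $a,a'$ in such a tour, and $vr$ is a tour edge not containing $p$, then
\begin{equation}\label{eq:stable}
\iota(a,p,a')\le \iota(v,p,r)+\tau .
\end{equation}
Fix $\Delta>0$ and $\tau\in[1/n,1]$, and let $\cT$ be the set of $\tau$-stable tours of cost at most $\tsp(G)+\Delta$. It contains every optimal tour. An offending 2-factor is \emph{$(k,\Delta)$-patchable} if it has exactly $k$ cycles and they can be connected by $k-1$ edges of total length at most $\Delta/2$. The first lemma uses patching, as in Karp~\cite{karp}, and the second is a standard property of 2-opt, cf.~\cite{ckt}.

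\begin{lemma}\label{lem:patch}
If $F$ is $(k,\Delta)$-patchable, then some $T\in\cT$ has $|T\setminus F|\le 2k+3\Delta/\tau$.
\end{lemma}

\begin{proof}
Take the connecting edges one at a time. If $uv$ joins two current cycles, pick edges $uu'$ and $vv'$ of these cycles and replace them by $uv$ and $u'v'$. This merges the cycles and adds at most $2|uv|$ to the cost. We reach a tour of cost at most $\tsp(G)+\Delta$ with at most $2k$ new edges. Now apply moves that gain more than $\tau$ until none is left. There are at most $\Delta/\tau$ of them, and each brings in at most three new edges. \qed
\end{proof}

\begin{lemma}\label{lem:long}
Let $s\ge2$, and let $Z$ be a set of diameter at most $s/10$. A $\tau$-stable tour has at most $14$ edges of length at least $s$ with an endpoint in $Z$.
\end{lemma}

\begin{proof}
Orient the tour. If eight such edges start in $Z$, then two of them, $uu'$ and $vv'$ with $|uu'|\le|vv'|$, have directions within one radian of each other. Hence $|u'v'|\le |uv|+(|vv'|-|uu'|)+|uu'|$. Replacing the two edges by $uv$ and $u'v'$ is a 2-opt move that gains at least $|uu'|-2|uv|\ge 0.8s>\tau$, a contradiction. By symmetry, at most seven such edges end in $Z$. \qed
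\end{proof}

Let $T(v)$ be the pair of neighbors of $v$ in the tour $T$. The \emph{restriction} of $T$ to $Q\subseteq V$ is the list $(T(v))_{v\in Q}$.

\begin{definition}
A site consists of a vertex $v$, its center, and an unordered choice of two distinct pairs $A,B\subseteq V\setminus\{v\}$. A set $I$ of sites with distinct centers is shattered by a family of tours if each of the $2^{|I|}$ ways of prescribing $T(v)=A$ or $T(v)=B$ at every site of $I$ is realized by a tour $T$ in the family.
\end{definition}

The empty set counts as shattered. The next lemma is the many-valued form of Pajor's lemma~\cite{pajor}; see also Haussler and Long~\cite{hl}.

\begin{lemma}\label{lem:pajor}
A nonempty family of tours has at most as many restrictions to $Q$ as it has shattered sets with all centers in $Q$.
\end{lemma}

\begin{proof}
We use induction on $|Q|$, the case $Q=\emptyset$ being trivial. Pick $v\in Q$ and split the family into classes according to $T(v)$. By induction, the number of restrictions is at most the number of pairs formed by a class and a set that it shatters with centers in $Q\setminus\{v\}$. A set $I$ shattered by $j\ge1$ classes gives $1+\binom j2\ge j$ sets shattered by the whole family: $I$ itself, and $I$ with one site at $v$ added for each pair of these classes. Different $I$ give different sets. \qed
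\end{proof}

From now on, ``shattered'' refers to $\cT$. The proof of the following proposition begins with Dudley's sampling argument~\cite{dudley}.

\begin{proposition}\label{prop:net}
Let $U\subseteq V$, $k\ge2$, and $q=\min\{1,L^2/k\}$. Let $N=\sum_I q^{|I|}$, where the sum is over the shattered sets with all centers in $U$. Then some family of at most
\[
4^{|V\setminus U|}\,N^{1+4/L}\,e^{CL(1+\Delta/\tau)}
\]
sets contains the vertex set of a cycle of every $(k,\Delta)$-patchable 2-factor.
\end{proposition}

\begin{proof}
Define the distance between tours $T$ and $T'$ as the number of $v\in U$ with $T(v)\ne T'(v)$. Put $h=k\ln(6N)/L^2$, and let $\cT_0$ be a maximal subset of $\cT$ whose pairwise distances exceed $h$.

We claim that $|\cT_0|\le2N$. If not, take $P=\lfloor 2N\rfloor+1\le3N$ of its tours. Form $Q$ by keeping each vertex of $U$ independently with probability $q$. Two of the tours have the same restriction to $Q$ with probability zero if $q=1$, and with probability at most $e^{-qh}=1/(6N)$ otherwise. So the expected number of distinct restrictions is at least $P/2>N$. But the expected number of shattered sets centered in $Q$ is $N$, contradicting Lemma~\ref{lem:pajor}.

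Let $F$ be $(k,\Delta)$-patchable. Take $T$ from Lemma~\ref{lem:patch} and $T_0\in\cT_0$ within distance $h$ of $T$. Call an edge of $T_0$ \emph{inner} if both its endpoints are in $U$. At most $h$ inner edges are missing from $T$, so at most $2k+3\Delta/\tau+h$ are missing from $F$. Each of these leaves the vertex sets of at most two cycles of $F$. Hence some cycle has a vertex set $S$ that is left by at most
\[
t=4+3\Delta/\tau+2\ln(6N)/L^2
\]
inner edges. The set $S$ is determined, up to complement, by the edges of $T_0$ that leave it. At most $2|V\setminus U|$ edges of $T_0$ are not inner. So there are at most $2N\cdot 2\cdot4^{|V\setminus U|}(n+1)^t$ candidates for $S$, and $(n+1)^t\le e^{2Lt}$. \qed
\end{proof}

\section{Counting Shattered Sets}\label{sec:count}

A shattered set of size $K$ is a collection of $K$ simultaneous near-ties. If each site tied to within $\tau$ with probability about $\tau$, independently of the others, we would expect about $(n\tau)^K/K!$ of them. This section proves such a bound for $\psi$-bounded instances, after setting aside long edges and crowded places.

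Fix $\ell$ with $\max\{L,\psi\}\le\ell\le\sqrt n$. An edge is \emph{long} if its length exceeds $\ell$. Let $b$ be the largest number of long edges in a $\tau$-stable tour. Cut the plane into square blocks of side $5\ell$, and call a block \emph{heavy} if it holds more than $\ell^4$ points. Let $U$ be the set of vertices whose own block and eight neighboring blocks are all not heavy. Each vertex of $U$ has at most $9\ell^4$ points within distance $5\ell$. If the heavy blocks hold $H$ points in total, then $|V\setminus U|\le 9H$. So the weight $W=4^{9H}$ satisfies $4^{|V\setminus U|}\le W$.

\begin{lemma}\label{lem:heavy}
We have $\E[W^2]\le2$. The same holds if $W$ is computed from any fixed subset of the $n$ random points.
\end{lemma}

\begin{proof}
We have $W^2\le\prod_Z\big(1+\sum_J 4^{18|J|}\mathbf 1[J\subseteq Z]\big)$, where $Z$ ranges over the at most $n$ blocks that meet the square, and $J$ over the sets of more than $\ell^4$ vertices. When the product is expanded, terms with overlapping sets vanish, and the other terms have independent factors. Since $\psi\le\ell$,
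\[
\E[W^2]\le\Big(1+\sum_{j>\ell^4}\frac{(4^{18}\cdot25\ell^3)^j}{j!}\Big)^n\le\big(1+2^{1-L^4}\big)^n\le2 .
\]
Removing points can only decrease $W$. \qed
\end{proof}

When $A=\{p,z\}$ and $B=\{r,z\}$, the cost difference at a site barely depends on the position of $v$ if $p$ lies close to the segment $vr$. Ties are then too likely. However, \eqref{eq:stable} forces a second near-collinearity at $p$, which compensates. The next definition records it.

\begin{definition}\label{def:cert}
A certified site is a site with center $v\in U$ and with $A\cup B$ within distance $\ell$ of $v$, together with the following data when $A\cap B\neq\emptyset$. Write $A=\{p,z\}$ and $B=\{r,z\}$ with $|vp|\le|vr|$. The data are two distinct vertices $a,a'\notin\{v,p\}$, within distance $\ell$ of $p$, that satisfy~\eqref{eq:stable}. The support of a certified site is the set of all vertices named here.
\end{definition}

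Let $M_K$ be the number of sets of $K$ certified sites that have pairwise disjoint supports and whose underlying sites form a shattered set. In particular, $M_0=1$.

\begin{lemma}\label{lem:decomp}
There is an absolute constant $C_1$ such that $N\le e^{C_1Lb}\,Y$, where $Y=\sum_{K=0}^n(\ell^{C_1}q)^KM_K$.
\end{lemma}

\begin{proof}
Let $I$ be shattered with centers in $U$. At each site, name the two pairs $A$ and $B$, following Definition~\ref{def:cert} if they meet. Let $T_A,T_B\in\cT$ realize all the pairs $A$ and all the pairs $B$, respectively. The graph $\Gamma=T_A\cup T_B$ has maximum degree at most four, so its balls of radius four have at most $161$ vertices. Call a site \emph{regular} if no vertex within $\Gamma$-distance four of its center is an endpoint of a long edge of $\Gamma$. At most $644b$ sites are irregular, so there are at most $(n^5+1)^{644b}$ possibilities for the set of irregular sites.

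Every regular site can be certified. Indeed, if $A$ meets $B$, then $T_B$ contains $vr$ but not $vp$, and we take $a,a'$ to be the neighbors of $p$ in $T_B$. The support lies within $\Gamma$-distance two of the center.

Let $I_0$ be a maximal set of regular sites whose centers are pairwise at $\Gamma$-distance at least five. It is shattered and its supports are disjoint, so there are at most $M_{|I_0|}$ possibilities for $I_0$ of a given size. Every other regular site has its center within $\Gamma$-distance four of a center $v$ of $I_0$. Its center and its two pairs then lie within Euclidean distance $5\ell$ of $v$. Given $I_0$, there are thus at most $(1+(9\ell^4)^5)^{161|I_0|}$ possibilities for these sites. Finally, $q^{|I|}\le q^{|I_0|}$. \qed
\end{proof}

The \emph{type} of a certified site says whether $A$ meets $B$ and, if so, which of $a,a'$ coincide with $r$ or $z$. There are boundedly many types. Fix a type and the positions of the support points other than the center. Let $\cD$ be the set of positions $x$ of the center for which the inequalities in Definition~\ref{def:cert} hold, and put
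\[
w(x)=\sum_{u\in A}|xu|-\sum_{u\in B}|xu|,\qquad
\Psi=\sup_{\eta\in\mathbb R}\int_{\cD}e^{-|w(x)-\eta|/\tau}\,dx .
\]
The following estimate for one site is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:one}
For each type, the integral of $\Psi$ over all positions in the square of the support points other than the center is at most $\ell^Cn\tau$.
\end{lemma}

\begin{lemma}\label{lem:moment}
For every $K$, we have $\E[WM_K]\le 2e^{2\Delta/\tau}(\ell^Cn\tau)^K/K!$.
\end{lemma}

\begin{proof}
Fix the types and vertex labels of $K$ ordered sites with disjoint supports. Let $\mathcal E$ be the event that they are certified and shattered. On $\mathcal E$, no support point lies in a heavy block. So $W$ equals the weight $W'$ computed from the points outside the supports.

Condition on all points except the centers $x_1,\dots,x_K$. For $y\in\{0,1\}^K$, consider the tours that use $A_i$ when $y_i=1$ and $B_i$ when $y_i=0$. We may assume that such tours exist for every $y$. The pattern $y$ determines all edges at the centers, and no such edge joins two centers. So the cheapest of these tours costs
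\[
f(y)+\sum_i\sum_{u\in B_i}|x_iu|+\sum_i y_i\,w_i(x_i),
\]
where $f(y)$ does not depend on the positions of the centers. On $\mathcal E$, these $2^K$ costs lie within $\Delta$ of each other.

Suppose that $\mathcal E$ holds for some placement of the centers, and let $\eta_i$ be the value of $w_i$ there. Take any other placement for which $\mathcal E$ holds. Set $y_i=1$ exactly when $w_i(x_i)>\eta_i$. The costs of $y$ and of its complement differ by at most $\Delta$ in each of the two placements. Subtracting gives
\[
\sum_i|w_i(x_i)-\eta_i|\le2\Delta .
\]
The indicator of $\mathcal E$ is thus at most $e^{2\Delta/\tau}\prod_i\mathbf 1[x_i\in\cD_i]\,e^{-|w_i(x_i)-\eta_i|/\tau}$. Hence the conditional probability of $\mathcal E$ is at most $e^{2\Delta/\tau}\prod_i(\psi/n)\Psi_i$.

The variables $W',\Psi_1,\dots,\Psi_K$ depend on disjoint sets of points, so they are independent, and $\E[W']\le2$ by Lemma~\ref{lem:heavy}. If the $i$th support has $j\le6$ points, then $\E[(\psi/n)\Psi_i]\le(\psi/n)^j\ell^Cn\tau$ by Lemma~\ref{lem:one}, and there are at most $n^j$ ways to label it. Sum over types and labels, and divide by $K!$. \qed
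\end{proof}

\begin{proposition}\label{prop:main}
For each $k\ge2$, there is a family, depending on the instance, that contains the vertex set of a cycle of every $(k,\Delta)$-patchable 2-factor and has expected size at most
\[
\exp\Big(CL\big(1+\Delta/\tau\big)+\ell^C\,n\tau/k\Big)\cdot\E\big[e^{CL^2b}\big].
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:net}, it suffices to bound $\E[WN^{1+4/L}]$. Apply Lemma~\ref{lem:decomp} and distinguish whether $e^{2C_1Lb}\le Y^{1/L}$ or not. This gives
\[
N^{1+4/L}\le e^{2C_1Lb}\,Y^{1+4/L}\le Y^{1+5/L}+e^{6C_1L^2b}.
\]
For the second term, Lemma~\ref{lem:heavy} gives $\E[We^{6C_1L^2b}]\le2\,\E[e^{12C_1L^2b}]$.

For the first, let $Y_K=(\ell^{C_1}q)^KM_K$. We always have $Y_K\le n^{CK}$, so $Y_K^{5/L}\le e^{CK}$. By convexity,
\[
Y^{1+5/L}\le(n+1)^{5/L}\sum_KY_K^{1+5/L}\le C\sum_Ke^{CK}Y_K .
\]
Lemma~\ref{lem:moment} now gives $\E[WY^{1+5/L}]\le C\exp(2\Delta/\tau+\ell^Cqn\tau)$, and $q\le\ell^2/k$. \qed
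\end{proof}

\section{Upper Bounds}\label{sec:upper}

It remains to choose the parameters and to control $b$. We begin with the general case, where deterministic bounds are enough.

\begin{theorem}\label{thm:general}
There is an absolute constant $\varepsilon>0$ such that, for large $n$, every $\psi$-bounded instance with $\psi\le n^{\varepsilon}$ has $\E[R(G)]\le\exp(n^{1-\varepsilon})$.
\end{theorem}

\begin{proof}
Take all sets of size at most $n^{3/4}$. They include a cycle of every 2-factor with more than $n^{1/4}$ cycles.

Now let $2\le k\le n^{1/4}$. Any $k$ points of the square lie on a path of length $O(\sqrt{nk})$~\cite{few}. So every offending 2-factor with $k$ cycles is $(k,\Delta)$-patchable for $\Delta=C\sqrt{nk}$. Put $\tau=n^{-1/4}\sqrt k$ and $\ell=n^{\varepsilon}$. Covering the square by sets of diameter $\ell/10$ and applying Lemma~\ref{lem:long} gives $b\le Cn/\ell^2$. The family of Proposition~\ref{prop:main} then has expected size at most
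\[
\exp\big(CLn^{3/4}+n^{3/4+C\varepsilon}+CL^2n^{1-2\varepsilon}\big).
\]
Choose $\varepsilon$ small and take the union over $k$. \qed
\end{proof}

For well-spread instances, cycles are close together and long edges are rare. Fix $\psi$, and cut the square into equal cells of side $\lambda\in[L^2,2L^2]$. Put $\ell=\lambda^{16}$. Call a cell \emph{sparse} if it holds fewer than $\lambda^2/(2\psi)$ points, and let $b_1$ be the number of sparse cells. A given set of $j$ cells holds at least $j\lambda^2/\psi$ points in expectation, so the Chernoff bound gives
\begin{equation}\label{eq:sparse}
\Pr[b_1\ge j]\le n^je^{-j\lambda^2/(8\psi)}\le e^{-jL^3}.
\end{equation}

\begin{lemma}\label{lem:b}
If the instance is well spread and $\tau\le\lambda^{-14}$, then $\E[e^{CL^2b}]\le2$ for every fixed $C$ and large $n$.
\end{lemma}

\begin{proof}
Put $\gamma=9\lambda^{-14}$ and $m=\lceil L^3\rceil$. Call a triple $(a,p,a')$ of distinct vertices \emph{flat} if $|pa|,|pa'|\le15\lambda$ and $\iota(a,p,a')\le\gamma$. Let $b_2$ be the largest number of cells to which one can assign $m$ flat triples each, with middle vertex in the cell, so that all these triples are disjoint.

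We first show that $b\le C(b_1+b_2)$. Orient a $\tau$-stable tour. For each long edge $vr$, mark the cell that contains the point of the edge at distance $\ell/2$ from $v$. By Lemma~\ref{lem:long} with $s=\ell$, each cell is marked a bounded number of times. A vertex $p$ in the marked cell is within $\sqrt2\lambda$ of the line $vr$, and its projection onto the edge is at least $\ell/4$ from both ends. So $\iota(v,p,r)\le8\lambda^2/\ell$. By~\eqref{eq:stable}, the tour neighbors $a,a'$ of $p$ satisfy $\iota(a,p,a')\le\gamma$. By Lemma~\ref{lem:long} with $s=15\lambda$, the triple $(a,p,a')$ is flat for all but $14$ vertices $p$ of the cell. A marked cell that is not sparse therefore contains the middle vertices of at least $5m$ such triples.

Color the vertices with five colors so that equal colors are at least three steps apart along the tour. Triples whose middle vertices have the same color are disjoint. In each marked cell that is not sparse, some color occurs on at least $m$ of the middle vertices, and one color works for a fifth of these cells. So at most $b_1+5b_2$ cells are marked, as required.

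By Lemma~\ref{lem:ellipse} of the appendix, for fixed $p$ and $a$ the positions of $a'$ that make the triple flat have area at most $C\lambda^2\sqrt{\gamma/|pa|}$. The expected number of flat triples with middle vertex in a given cell is thus at most $C\psi^3\lambda^{11/2}\sqrt\gamma\le e^{-2}$. Disjoint triples are independent, so $\Pr[b_2\ge j]\le n^je^{-2mj}\le e^{-jL^3}$. Together with~\eqref{eq:sparse} and the Cauchy-Schwarz inequality, this proves the lemma. \qed
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for each fixed $\psi$ and large $n$, every well-spread $\psi$-bounded instance has
\[
\E[R(G)]\le\exp\big(\sqrt n\,(\ln n)^C\big).
\]
In particular, this holds for $n$ independent uniform points in the unit square.
\end{theorem}

\begin{proof}
Let $F$ be an offending 2-factor with $k$ cycles. We build a sufficient family from three parts.

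First, take all sets of size at most $\ell\sqrt n$. They include a cycle of $F$ if $k>\sqrt n/\ell$.

Second, join nonempty cells that share a side. There are at most $4b_1+1$ components, because each of them borders an empty cell unless it is the only one. Take the vertex sets of all unions of components. By~\eqref{eq:sparse}, their expected number is $O(1)$. Suppose that the cycles of $F$ cannot be connected by edges of length at most $3\lambda$. Then some proper union of its cycles is left by no such edge. Points in the same cell or in adjacent cells are within $3\lambda$, so this set is a union of components.

In the remaining case, $k\le\sqrt n/\ell$ and $F$ is $(k,\Delta)$-patchable with $\Delta=6\lambda k$. Put $\tau=\Delta/\sqrt n$, so that $1/n\le\tau\le\lambda^{-14}$. Then $\Delta/\tau=\sqrt n$ and $n\tau/k=6\lambda\sqrt n$. By Lemma~\ref{lem:b}, the family of Proposition~\ref{prop:main} has expected size at most $\exp(\sqrt nL^C)$. The third part is the union of these families over $k$. \qed
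\end{proof}

The proofs also bound the classical \emph{iterative method}~\cite{miliotis,pferschy}. It starts with $\cS=\emptyset$, solves the integer program, adds the SECs of all cycles of the solution, and repeats until the solution is a tour.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the iterative method stops within $\exp(\sqrt n(\ln n)^C)$ rounds with probability $1-o(1)$. In the setting of Theorem~\ref{thm:general}, its expected number of rounds is at most $1+\exp(n^{1-\varepsilon})$.
\end{corollary}

\begin{proof}
Every round but the last returns an offending 2-factor, none of whose cycles has had its SEC added before. So the number of these rounds is at most the size of any family that contains a single cycle of every offending 2-factor. The family in Theorem~\ref{thm:general} has this property. So does the family in Theorem~\ref{thm:main} when $b_1=0$. Apply~\eqref{eq:sparse} and Markov's inequality. \qed
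\end{proof}

\section{Comb Construction}\label{sec:lower}

This section shows that the exponent $1/2$ in Theorem~\ref{thm:main} cannot be lowered. We adapt the Ball Bearing construction and its coin argument~\cite{vb2}. Two cycles run side by side, and ball vertices between them may join either one. We fold the cycles so that they fill the square, and we make the argument tolerate random positions.

For a large integer $m$, let $P_1$ be the comb
\[
\big([0,4]\times[0,12m-8]\big)\ \cup\ \bigcup_{j=0}^{m-1}\big([0,12m-6]\times[12j,12j+4]\big),
\]
and let $P_2$ be its image under $(x,y)\mapsto(12m-x,\,y+6)$. The two combs interlock at distance two. The integer points on their boundaries are \emph{bank anchors}, and they form two cycles, the \emph{banks}. For $0\le j<m$ and $1\le i\le m-2$, we add a \emph{gadget} with a \emph{ball anchor} at $g=(12i+\frac12,\,12j+5)$ and four \emph{pin anchors} at $g+(\pm3,\pm2)$. Balls and pins are called \emph{optional}.

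Give each bank anchor $u$ the radius $r_u=\frac12$, and each optional anchor the radius $r_u=(\sqrt5-1)/2$. Say that $u$ and $v$ \emph{touch} if $|uv|=r_u+r_v$. Consecutive anchors of a bank touch. Each pin touches both ends of one bank edge, and each ball touches both ends of one edge on each bank. All other pairs satisfy $|uv|\ge r_u+r_v+0.4$. If an optional anchor touches the ends of a bank edge, then the two bank anchors just before and after this edge touch no optional anchor.

Let $\rho\le\frac14$ be a small absolute constant, and put $\sigma=\rho/100$. Center an axis-parallel \emph{region} at each anchor:
\begin{itemize}
\item a square of side $\sigma$ at each bank anchor;
\item a square of area $\sigma^2/L$ at each pin;
\item a rectangle of height $2\rho$ and area $\sigma^2/L$ at each ball.
\end{itemize}
Draw $n$ independent uniform points from the union of the regions. There are $\Theta(m^2)$ anchors. Choose $m=\Theta(\sqrt{n/L})$ so that each bank region holds at least $2L$ points in expectation. Each optional region then has probability $\Theta(1/n)$. The bank regions cover a constant fraction of every large subsquare of $[-1,12m+1]^2$. So, after scaling this square to $[0,1]^2$, the instance is $\psi$-bounded and well spread for an absolute constant $\psi$.

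With probability $1-o(1)$, every bank region is nonempty, and we assume this. We discard optional anchors whose regions are empty. A 2-factor is \emph{canonical} if it visits each region in a single path and follows the two banks, with each optional anchor inserted into one bank edge that it touches. It has exactly two cycles.

\begin{lemma}\label{lem:gap}
If $\rho$ is small enough, then some canonical 2-factor costs at most $\tsp(G)-0.2$.
\end{lemma}

\begin{proof}
Let $T$ be an optimal tour. A \emph{link} is an edge between different regions. Its \emph{nominal length} is the distance between their anchors, which is within $4\rho$ of its true length. Let $d_u\ge2$ be the even number of links of $T$ at the region of $u$. Let $\theta$ be the number of links of $T$ between anchors that do not touch, plus $\sum_u(d_u/2-1)$. The links of a canonical 2-factor have total nominal length $\Lambda=2\sum_ur_u$. Those of $T$ have total nominal length at least $\Lambda+0.4\theta$.

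Call $u$ \emph{faulty} if $d_u>2$ or if $u$ is linked to an anchor that it does not touch. At most $2\theta$ anchors are faulty. Measure distances between anchors in the touching graph. Two anchors that are not faulty cannot share two links, since their regions would form a subtour.

Let $z$ be an optional anchor with no faulty anchor within distance four. Let $u_{-1},u_0,u_1,u_2$ be consecutive on a bank, with $z$ touching $u_0$ and $u_1$. Both $u_{-1}$ and $u_2$ must be linked to their two bank neighbors. So either $u_0$ and $u_1$ are linked to each other and not to $z$, or both are linked to $z$. Since $d_z=2$, the tour inserts $z$ into exactly one bank edge. In particular, $\theta=0$ would make $T$ canonical, which is impossible. So $\theta\ge1$.

Call an anchor \emph{clean} if no faulty anchor is within distance five. All but $O(\theta)$ anchors are clean. By the previous paragraph, some canonical pattern of links agrees with $T$ at every clean anchor. Inside each region, join the $d_u/2$ paths of $T$ into one. This adds at most $\theta$ edges in total, each of length at most $4\rho$. Connect the resulting paths according to the canonical pattern, keeping every link of $T$ between two clean anchors. Only $O(\theta)$ links are removed or added. The result is a canonical 2-factor of cost at most $\tsp(G)-0.4\theta+O(\rho\theta)$. \qed
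\end{proof}

\begin{theorem}\label{thm:lower}
For an absolute constant $\psi$ and all large $n$, there is a well-spread $\psi$-bounded instance with identically distributed points for which
\[
R(G)\ge\exp\big(\Omega(\sqrt{n/\ln n})\big)
\]
with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Call a gadget \emph{live} if each of its five optional regions holds exactly one point. This has probability $\Omega(1)$. Moving one point changes the number of live gadgets by at most two. By McDiarmid's inequality, $\Omega(m^2)$ gadgets are live with probability $1-o(1)$.

Between the pin points of a live gadget, a canonical 2-factor consists of one path along each bank, and one of the two paths contains the ball point. Let $\alpha_1$ and $\alpha_2$ be the least total length of such paths with the ball on the lower and on the upper bank, respectively. Put $w=\alpha_1-\alpha_2$. These paths can be chosen independently of the rest of the 2-factor. So in a cheapest canonical 2-factor $F^*$, moving the balls of any set of live gadgets to their other banks costs the sum of their values $|w|$.

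Condition on everything except the heights of the ball points of the live gadgets. Relative to the anchors, these heights $t$ are independent and uniform on $[-\rho,\rho]$. Each $w$ is a $4$-Lipschitz function of its own $t$. Inserting the ball into the central link of the lower or upper path costs $2\sqrt{1/4+(1\pm t)^2}-1$, up to an error of $6\sigma$. Comparing $\alpha_1$ and $\alpha_2$ with the best paths that omit the ball, we obtain
\[
\Big|\,w-2\sqrt{1/4+(1+t)^2}+2\sqrt{1/4+(1-t)^2}\,\Big|\le12\sigma .
\]
The difference of the two square-root terms has the sign of $t$ and absolute value at least $2|t|$. Since $12\sigma<\rho$, the function $w$ vanishes at some $t\in[-\rho/2,\rho/2]$. Hence $|w|\le1/(10m)$ with probability at least $1/(40\rho m)\ge1/(10m)$.

By the Chernoff bound, with probability $1-o(1)$ we can pick $J=\Omega(m)$ live gadgets with $|w|\le1/(10m)$, where $J\le m$. Moving any subset of their balls in $F^*$ costs at most $0.1$. By Lemma~\ref{lem:gap}, this gives $2^J$ two-cycle 2-factors that are strictly cheaper than $\tsp(G)$, with distinct vertex bipartitions. Each is cut off only by the SECs of its own two sides. So $R(G)\ge2^J$. \qed
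\end{proof}

The iterative method adds at most $n$ SECs per round and ends with a sufficient family. On these instances it therefore needs $\exp(\Omega(\sqrt{n/\ln n}))$ rounds as well.

\section{Conclusion and Future Work}

Random Euclidean instances with bounded densities need subexponentially many SECs in expectation. Without large holes, the worst growth is $\exp(n^{1/2+o(1)})$. The square root has the same source in both bounds: among $n$ possible local changes, about $\sqrt n$ are cheap enough to be made together within a constant budget.

Several questions remain. Is the growth superpolynomial for uniform points? By Theorem~\ref{thm:lower}, a polynomial bound would have to use more than boundedness and the absence of large holes. Can the exponent in Theorem~\ref{thm:general} be lowered to $1/2+o(1)$? What happens in higher dimensions, or under the Rectilinear and Maximum metrics, where exact ties have positive probability?

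\appendix

\section{Area Estimates}\label{app}

The proof of Lemma~\ref{lem:one} uses two elementary estimates.

\begin{lemma}\label{lem:ellipse}
Let $\ell>0$ be arbitrary, let $0<|pr|=s\le2\ell$, and let $J$ be an interval. The set of $x$ with $|xp|\le\ell$ and $\iota(x,p,r)\in J$ has area at most
\[
10\ell^2\int_{J\cap(0,2s)}\frac{du}{\sqrt{u(2s-u)}} .
\]
\end{lemma}

\begin{proof}
Let $\varrho=|xp|$ and $t=|xr|$, and let $\vartheta\in(0,\pi)$ be the angle at $p$ between $x$ and $r$. Put $u=\iota(x,p,r)=\varrho+s-t$. The law of cosines gives
\[
(2\varrho s\sin\vartheta)^2=u(2s-u)(2\varrho-u)(\varrho+s+t).
\]
For fixed $\varrho$, we have $|d\vartheta|=t\,|du|/(\varrho s\sin\vartheta)$. Count both sides of the line $pr$, and use $t\le3\ell$. The area per unit of $u$ is at most
\[
\frac{4\ell\sqrt{3\ell}}{\sqrt{u(2s-u)}}\int_{u/2}^{\ell}\frac{d\varrho}{\sqrt{2\varrho-u}}\le\frac{10\ell^2}{\sqrt{u(2s-u)}} ,
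\]
as claimed. \qed
\end{proof}

\begin{lemma}\label{lem:walk}
Let $g$ be the length of the sum of four independent uniform unit vectors in the plane. For $0<\xi\le1$, we have $\E[\min\{1,\xi/g^2\}]\le C\xi\ln^2(e/\xi)$.
\end{lemma}

\begin{proof}
Write the sum as $Z-Z'$, where $Z$ and $Z'$ are independent sums of two unit vectors. Each has a uniform direction and an independent length, with density $2/(\pi\sqrt{4-y^2})\le(2-y)^{-1/2}$ on $(0,2)$. Let $0<t\le1$ and condition on $Z$, with $|Z|=y$. The length of $Z'$ is within $t$ of $y$ with probability at most $4t/\sqrt{2-y+t}$. Given this length, its direction allows $|Z-Z'|\le t$ with probability at most $\min\{1,t/y\}\le2t/(y+t)$. So
\[
\Pr[g\le t]\le8t^2\int_0^2\frac{dy}{(y+t)\sqrt{(2-y)(2-y+t)}}\le Ct^2\ln(e/t).
\]
The expectation is at most $\xi+\int_\xi^1\Pr[g^2\le\xi/y]\,dy$, and the claim follows. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:one}]
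Recall that $1/n\le\tau\le1$ and $L\le\ell\le\sqrt n$.

\emph{Case 1: $A=\{p,z\}$ and $B=\{r,z\}$.} We have $\Psi=0$ unless $r$ and $z$ are within $2\ell$ of $p$, and $a$ and $a'$ are within $\ell$ of $p$. Put $s=|pr|$ and $D=\iota(a,p,a')$. Then $w(x)=\iota(x,p,r)-s$. On $\cD$, we have $|xp|\le\ell$ and $D-\tau\le\iota(x,p,r)\le s$. By Lemma~\ref{lem:ellipse},
\[
\Psi\le\frac{10\ell^2}{\sqrt s}\,\sup_\eta\int_{\max\{0,D-\tau\}}^\infty\frac{e^{-|u-\eta|/\tau}}{\sqrt u}\,du
\le\frac{60\ell^2\tau}{\sqrt{s\max\{D,\tau\}}} .
\]
For the last step, use $u\ge D/2$ if $D\ge2\tau$, and otherwise split the integral at $u=\tau$.

One of $a,a'$ differs from $r$, say $a'$. Integrate over $a'$ first, and put $s'=|pa|$. By Lemma~\ref{lem:ellipse},
\[
\int_{|pa'|\le\ell}\frac{da'}{\sqrt{\max\{D,\tau\}}}
\le10\ell^2\int_0^{2s'}\frac{du}{\sqrt{u(2s'-u)\max\{u,\tau\}}}\le\frac{C\ell^2L}{\sqrt{s'}} .
\]
What remains is at most $C\ell^4L\tau\,(1/|pr|+1/|pa|)$. Its integral over the other points within $2\ell$ of $p$ is at most $\ell^C\tau$, whether or not some of them coincide. The integral over $p$ contributes a factor $n$.

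\emph{Case 2: $A\cap B=\emptyset$.} Call the four points of $A\cup B$ the foci, and let $d(x)$ be the distance from $x$ to the nearest one. Put $g(x)=|\nabla w(x)|\le4$ and $\kappa(x)=g(x)^2d(x)$. Let $\cD^+$ be the set of points within $2\ell$ of all foci. We claim that, for every $\eta$,
\begin{equation}\label{eq:slab}
\operatorname{area}\{x\in\cD:|w(x)-\eta|\le\tau\}\le C\int_{\cD^+}\min\{1,\tau/\kappa(y)\}\,dy .
\end{equation}
Points with $\kappa=0$ are accounted for directly, since the integrand is one there. For any other $x\in\cD$, consider the disk around $x$ of radius $\varrho=g(x)d(x)/50\le0.08\,d(x)$. It lies in $\cD^+$. The Hessian of $w$ at $y$ has norm at most $4/d(y)$, so on this disk $\nabla w$ stays within $0.1\,g(x)$ of $\nabla w(x)$. Thus $\kappa\le2\kappa(x)$ on the disk, and $w$ increases at rate at least $0.9\,g(x)$ in the direction of $\nabla w(x)$. The part of the disk where $|w-\eta|\le\tau$ therefore has area at most
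\[
\min\{\pi\varrho^2,\ 5\varrho\tau/g(x)\}\le250\varrho^2\min\{1,\tau/\kappa(x)\}.
\]
This is at most $C$ times the integral of $\min\{1,\tau/\kappa\}$ over the concentric disk of radius $\varrho/5$. By the Vitali covering lemma, some pairwise disjoint collection of these smaller disks has fivefold enlargements that cover all the points $x$ in question. Summing over the collection proves~\eqref{eq:slab}.

Cutting the real line into intervals of length $2\tau$ shows that $\Psi$ is also at most a constant times the right side of~\eqref{eq:slab}. Now integrate over the foci, and exchange the order so that $y$ is fixed. In polar coordinates around $y$, the value $g(y)$ depends only on the four angles, and $d(y)$ only on the four radii. By Lemma~\ref{lem:walk} with $\xi=\min\{1,\tau/d(y)\}$, the average of $\min\{1,\tau/\kappa(y)\}$ over the angles is at most $CL^2\tau/d(y)$. The integral of $1/d(y)$ over four foci within $2\ell$ of $y$ is at most $\ell^C$. Finally, $y$ ranges over a set of area at most $(\sqrt n+4\ell)^2\le25n$. \qed
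\end{proof}

\end{document}
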